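\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\stmod}{\underline{\mathsf{mod}}}

\title{Periodicity of trivial extension algebras via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Darp\"o, Iyama and Marczinzik characterised the algebras $A$ whose trivial extension $T(A)$ is periodic by finite global dimension and the fractional Calabi--Yau property. We give a short proof of their theorem, including its extension to orbit algebras and the value of the minimal period. The difficulty is to identify the automorphism that twists a bimodule syzygy of $T(A)$. We read it off from one Hattori--Stallings trace, without differential graded algebras or bar resolutions. The same argument gives the twist explicitly when $A$ is only twisted fractionally Calabi--Yau.
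\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite-dimensional algebra $\Lambda$ over a field $k$ is \emph{periodic} if it reappears among its own bimodule syzygies, that is, if $\Omega^n_{\Lambda^\e}(\Lambda)\simeq\Lambda$ for some $n\ge1$. Calculations with one-sided modules usually give less. By a theorem of Green, Snashall and Solberg \cite{GSS}, periodicity of the simple modules leads to an isomorphism $\Omega^n_{\Lambda^\e}(\Lambda)\simeq{}_1\Lambda_\varphi$ for some automorphism $\varphi$, and Enomoto \cite{E} has shown that such a \emph{twisted periodic} algebra need not be periodic. A proof of periodicity must therefore control $\varphi$.

This paper concerns the trivial extension $T(A)=A\oplus DA$ of an algebra $A$. Brenner, Butler and King \cite{BBK} established its periodicity for path algebras of Dynkin quivers. The general answer, due to Chan, Darp\"o, Iyama and Marczinzik, involves the Serre functor $\nu$ of $\Db(\md A)$. An algebra $A$ of finite global dimension is called \emph{$\frac m\ell$-Calabi--Yau}, for integers $\ell\ge1$ and $m$, if $\nu^\ell\simeq[m]$ as functors, and \emph{fractionally Calabi--Yau} if this holds for some $\ell$ and $m$. Our aim is a short proof of their theorem.

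\begin{theorem}[{\cite[Theorem 1.3]{CDIM}}]\label{main}
Let $A$ be a finite-dimensional $k$-algebra with $A/\rad A$ separable over $k$. Let $G$ be an admissible group of automorphisms of the repetitive category $\widehat A$ which contains $\nu_{\widehat A}^r$ for some $r\ge1$. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $T(A)$ is periodic.
\item $\gldim A<\infty$, and every block of $A$ is fractionally Calabi--Yau.
\item $\widehat A/G$ is periodic.
\end{enumerate}
\end{theorem}

In \cite{CDIM}, condition (ii) is phrased for $A$ rather than for its blocks. This makes no difference when $A$ is ring-indecomposable, and in general the condition has to be read blockwise. For instance, if $Q$ is of type $A_2$, then $T(k\times kQ)$ is periodic, although the two blocks of $k\times kQ$ have the different Calabi--Yau dimensions $0$ and $\frac13$.

The hard implication is (ii)$\Rightarrow$(i). Its proof in \cite[Sections 5 and 6]{CDIM}, the only one we know of, replaces $T(A)$ by a dg algebra and truncates a relative bar resolution. This describes the twist in terms of a central unit $z$ of $A$. The unit is then found from two identities, $z^\ell=(-1)^m$ and $z^{\ell+1}=1$, which come from sign calculations on tensor powers of a resolution of $DA$ and from a cyclic rotation of those powers.

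We replace both sections by the following observation (Proposition~\ref{trace}). If $\Omega^n_{\Lambda^\e}(\Lambda)\simeq{}_1\Lambda_\varphi$, and $t$ is a linear form on $\Lambda$ that vanishes on commutators, then
\begin{equation}\label{key}
t(\varphi(x))=(-1)^n\,t(x)\qquad\text{for all }x\in\rad\Lambda.
\end{equation}
For $\Lambda=T(A)$, the Serre functor determines $\varphi$ on $A$. The other summand $DA$ lies in the radical, and \eqref{key} determines $\varphi$ there. The outcome is the formula below, whose case $\psi=\id$ is \cite[Theorem 6.1(a)]{CDIM}.

\begin{theorem}\label{formula}
Assume that $A/\rad A$ is separable and $\gldim A<\infty$. Suppose that $\nu^\ell\simeq[m]\circ\psi^*$ for some $\ell\ge1$, $m\in\Z$ and automorphism $\psi$ of $A$. Then there is an isomorphism of graded bimodules
\[
\Omega^{\ell+m}_{T(A)^\e}(T(A))\simeq{}_1T(A)_\varphi(-\ell),\quad\text{where}\quad
\varphi(a,f)=\big(\psi(a),\,(-1)^{\ell+m}f\circ\psi^{-1}\big).
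\]
\end{theorem}

We also recover the minimal period given in \cite[Theorem 6.1(b)]{CDIM}.

\begin{corollary}\label{periods}
Assume that $A/\rad A$ is separable, $\gldim A<\infty$, and $A$ is $\frac m\ell$-Calabi--Yau with $\ell\ge1$ minimal. Then the periods of $T(A)$ are exactly the positive multiples $p$ of $\ell+m$ such that $(-1)^p=1$ in $k$.
\end{corollary}

The trace method behind \eqref{key} goes back to Lenzing \cite{L}. The fact that the trace of a radical element changes sign from one bimodule syzygy to the next is due to Han \cite[Section 4]{Han}, who applied it to finite resolutions in order to reprove the strong no loop theorem. What is new here is its use to determine the twist of a periodic resolution.

The remaining arguments adapt known ones. We recognise a twisted bimodule from its top as in \cite[Theorem 1.4]{GSS} and its graded version \cite[Theorem 2.1]{H}. The implication (i)$\Rightarrow$(ii) follows the lines of \cite[Section 4]{CDIM}, and so does the reduction of (iii) to a covering theorem of Dugas \cite{Du}. All these steps are proved below. Beyond textbook facts, we rely only on Happel's description of $\Db(\md A)$, which is also the starting point of \cite{CDIM}. Characterisations of the twisted Calabi--Yau property, for which we refer to \cite[Theorem 1.4]{CDIM} and \cite{CIM}, are neither used nor reproved.

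After the preliminaries in Section~\ref{sec:prelim}, we prove \eqref{key} in Section~\ref{sec:trace}. Section~\ref{sec:main} contains the proofs of Theorem~\ref{formula}, of the equivalence (i)$\Leftrightarrow$(ii) and of Corollary~\ref{periods}. Orbit algebras are treated in Section~\ref{sec:orbit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Algebras are non-zero and finite-dimensional over $k$. Modules are finitely generated, and are right modules unless we say otherwise. We put $D=\Hom_k(-,k)$ and $\Lambda^\e=\Lambda\otimes_k\Lambda^{\mathrm{op}}$, and write $\Omega$ for the kernel of a projective cover. The algebra $\Lambda$ \emph{has period} $p\ge1$ if $\Omega^p_{\Lambda^\e}(\Lambda)\simeq\Lambda$. This condition is Morita invariant and can be checked on each block.

For an algebra endomorphism $\varphi$ of $\Lambda$, the bimodule ${}_1\Lambda_\varphi$ is $\Lambda$ with the right action twisted by $\varphi$. We put $\varphi^*=-\otimes_\Lambda{}_1\Lambda_\varphi$.

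Gradings are by $\Z$, and $M(j)_i=M_{i+j}$. We use three standard facts about graded algebras \cite{GG}. The radical is homogeneous. A graded projective cover is also an ungraded one. Finally, two graded modules which are isomorphic and indecomposable as ungraded modules are isomorphic up to a shift.

\subsection{Trivial extensions and the Serre functor}
From now on, $B=T(A)=A\oplus DA$, with product $(a,f)(b,g)=(ab,ag+fb)$. It is graded by $B_0=A$ and $B_1=DA$. The linear form $t(a,f)=f(1)$ on $B$ satisfies
\begin{equation}\label{form}
t(xy)=t(yx)\quad\text{and}\quad t(fa)=f(a)\qquad(x,y\in B,\ f\in DA,\ a\in A).
\end{equation}
It induces an isomorphism of graded bimodules $DB\simeq B(1)$. So projective $B$-modules are injective, and an indecomposable graded projective module with top in degree $d$ has its simple socle in degree $d+1$. The blocks of $B$ are the trivial extensions of the blocks of $A$. We put
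\[
J=\rad B=\rad A\oplus DA,\qquad S=B/J=A/\rad A,
\]
and regard $A$-modules as graded $B$-modules concentrated in degree $0$.

Suppose that $\gldim A<\infty$. Happel's theorem \cite[II.4.9]{Hap} says that the functor $\md A\to\stmod^\Z B$ to the stable category of graded modules extends to a triangle equivalence
\[
\Db(\md A)\simeq\stmod^\Z B.
\]
In particular, this functor is fully faithful. On the right, the suspension is $\Omega^{-1}$, and Auslander--Reiten duality gives the Serre functor $\Omega(-\otimes_BDB)\simeq\Omega\circ(1)$. Serre functors are unique up to isomorphism, so under this equivalence
\begin{equation}\label{dictionary}
[-m]\circ\nu^\ell\quad\text{corresponds to}\quad\Omega^{\ell+m}\circ(\ell).
\end{equation}

\subsection{Bimodule syzygies}
Let $P_\bullet$ be the minimal graded projective resolution of the bimodule $B$, and put $W_n=\Omega^n_{B^\e}(B)$.

\begin{lemma}\label{syzygy}
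Let $n\ge0$.
\begin{enumerate}[\rm(a)]
\item $W_n$ is projective as a graded left $B$-module, and $-\otimes_BW_n\simeq\Omega^n$ on $\stmod^\Z B$.
\item If $S$ is separable, then $S\otimes_BW_n\simeq\Omega^n(S)$ as graded $B$-modules.
\item $\Omega^n(S)$ has no non-zero projective summand.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction, the sequences $0\to W_{i+1}\to P_i\to W_i\to0$ split as sequences of graded left modules. Hence $M\otimes_BP_\bullet$ is a projective resolution of $M$, functorial in $M$, with $n$-th syzygy $M\otimes_BW_n$.

(b) Separability gives $\rad B^\e=J\otimes B+B\otimes J$, so the differential maps $P_{i+1}$ into $JP_i+P_iJ$. As $SJ=0$, the resolution $S\otimes_BP_\bullet$ is minimal.

(c) The module $S$ is concentrated in one degree, whereas a non-zero projective module is not. For $n\ge1$, the module $\Omega^n(S)$ lies in the radical of a projective module, and so has no non-zero injective submodule.
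\end{proof}

\section{Traces on bimodule syzygies}\label{sec:trace}

In this section $\Lambda$ is an arbitrary algebra, and $t\colon\Lambda\to k$ is a linear form with $t(xy)=t(yx)$. Our goal is the following.

\begin{proposition}\label{trace}
If $\Omega^n_{\Lambda^\e}(\Lambda)\simeq{}_1\Lambda_\varphi$ for an algebra endomorphism $\varphi$ of $\Lambda$, then $t(\varphi(x))=(-1)^nt(x)$ for all $x\in\rad\Lambda$.
\end{proposition}

We recall the trace of Hattori and Stallings \cite{Hat,St}. Let $u$ be an endomorphism of a projective left $\Lambda$-module $X$. Extend $u$ by zero to a free module $X\oplus Y$, write the extension as a matrix $(u_{ij})$ over $\Lambda$, and put $\tr(u)=\sum_it(u_{ii})$. Since $t(xy)=t(yx)$, this does not depend on the choices. The trace is \emph{additive}: if $u$ preserves a submodule $X'$ with $X/X'$ projective, then $u$ is block triangular, and $\tr(u)$ is the sum of the traces on $X'$ and on $X/X'$.

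\begin{proof}[Proof of Proposition~\ref{trace}]
Put $I=\rad\Lambda$ and fix $x\in I$. For a bimodule $X$ that is projective as a left module, let $\chi(X)$ be the trace of right multiplication by $x$ on $X$. Using the basis $\{1\}$, we get
\[
\chi(\Lambda)=t(x)\qquad\text{and}\qquad\chi({}_1\Lambda_\varphi)=t(\varphi(x)).
\]

Let $P$ be a projective bimodule. The factors of the finite filtration $P\supset PI\supset PI^2\supset\cdots$ are projective left modules. Indeed, this is clear for $P=\Lambda\otimes_k\Lambda$, and it passes to direct sums and summands. Since $x$ acts as zero on each factor, additivity gives $\chi(P)=0$.

The sequences $0\to\Omega^{i+1}_{\Lambda^\e}(\Lambda)\to P\to\Omega^i_{\Lambda^\e}(\Lambda)\to0$ defining the syzygies consist of projective left modules, by induction on $i$. By additivity again, $\chi(\Omega^{i+1}_{\Lambda^\e}(\Lambda))=-\chi(\Omega^i_{\Lambda^\e}(\Lambda))$. Hence $\chi({}_1\Lambda_\varphi)=(-1)^n\chi(\Lambda)$.
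\end{proof}

\section{Periodicity and the fractional Calabi--Yau property}\label{sec:main}

Throughout this section, $S=A/\rad A$ is separable. We begin with the formula for the twist.

\begin{proof}[Proof of Theorem~\ref{formula}]
The complex $\nu^\ell(A)\simeq A[m]$ has no cohomology in positive degrees, so $m\ge0$. Put $n=\ell+m\ge1$ and $W=W_n(\ell)$. By \eqref{dictionary} and Lemma~\ref{syzygy}(a), there are isomorphisms
\begin{equation}\label{natural}
M\otimes_BW\simeq M\otimes_A{}_1A_\psi\quad\text{in }\stmod^\Z B,\quad\text{natural in }M\in\md A.
\end{equation}
We use this for $M=S$ and for $M=A$.

(1) For $M=S$, neither side of \eqref{natural} has a non-zero projective summand, by Lemma~\ref{syzygy}(b,c). The two sides are therefore isomorphic as graded modules, and $W/JW=S\otimes_BW$ is concentrated in degree $0$. Thus the projective left $B$-module $W$ is generated by its degree zero part $V$. It follows that
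\[
W\simeq B\otimes_AV\ \text{ as left $B$-modules},\qquad A\otimes_BW=W/(DA)W=V.
\]

(2) For $M=A$, both sides of \eqref{natural} now lie in the full subcategory $\md A$ of $\stmod^\Z B$. So \eqref{natural} is an isomorphism $V\simeq{}_1A_\psi$ of right $A$-modules. By naturality it commutes with left multiplication by elements of $A$, and hence it is a bimodule isomorphism. Let $w\in V$ correspond to $1$. Then $wa=\psi(a)w$ for $a\in A$, and $W=Bw$ is a free left $B$-module by (1). The rule $wb=\varphi(b)w$ thus defines a graded algebra endomorphism $\varphi$ of $B$ which extends $\psi$, and $W\simeq{}_1B_\varphi$.

(3) It remains to find $\varphi$ on $DA$. Let $f\in DA$ and $a\in A$. Then $\varphi(f)\in DA$ and $fa\in J$, so \eqref{form} and Proposition~\ref{trace} give
\[
\varphi(f)\big(\psi(a)\big)=t\big(\varphi(f)\varphi(a)\big)=t\big(\varphi(fa)\big)=(-1)^nt(fa)=(-1)^nf(a).
\]
Hence $\varphi(f)=(-1)^nf\circ\psi^{-1}$.
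\end{proof}

Next we turn to the converse.

\begin{proposition}\label{converse}
Assume that $A$ is ring-indecomposable and that $B$ has period $p$. Then $\gldim A<\infty$, and $A$ is $\frac{p-s}{s}$-Calabi--Yau for some $s\ge1$.
\end{proposition}

\begin{proof}
The bimodule $B$ is indecomposable, so $W_p\simeq B(-s)$ for some $s\in\Z$. By Lemma~\ref{syzygy}(b), the module $\Omega^p(S)\simeq S(-s)$ is non-zero and concentrated in degree $s$.

Let $Q_\bullet$ be the minimal graded projective resolution of $S$. Its terms are generated in non-negative degrees, so their socles lie in positive degrees. By Lemma~\ref{syzygy}(c), no indecomposable summand of the injective module $Q_{p-1}$ embeds in $\Omega^{p-1}(S)$. Hence $\Omega^p(S)$ contains the socle of $Q_{p-1}$, and $s\ge1$.

The degree zero part of $Q_\bullet$ is a projective resolution of $S$ over $A$. Its $p$-th syzygy is $\Omega^p(S)_0=0$, so $\gldim A<\infty$. Finally, $\Omega^p\circ(s)\simeq\id$ by Lemma~\ref{syzygy}(a), and \eqref{dictionary} turns this into $\nu^s\simeq[p-s]$.
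\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Leftrightarrow${\rm(ii)} in Theorem~\ref{main}]
Both conditions can be checked blockwise, so let $A$ be ring-indecomposable. Proposition~\ref{converse} gives (i)$\Rightarrow$(ii). If (ii) holds with $\nu^\ell\simeq[m]$, then $\nu^{2\ell}\simeq[2m]$, and Theorem~\ref{formula} gives $\Omega^{2(\ell+m)}_{B^\e}(B)\simeq B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{periods}]
If $p=j(\ell+m)$ and $(-1)^p=1$ in $k$, then $p$ is a period by Theorem~\ref{formula} applied to $\nu^{j\ell}\simeq[jm]$.

Conversely, let $p$ be a period. Proposition~\ref{trace} with $\varphi=\id$ gives $(-1)^p=1$ in $k$, since $t$ is non-zero on $DA$. For any algebra of finite global dimension, the pairs $(m',\ell')$ with $\nu^{\ell'}\simeq[m']$ form a subgroup of $\Z^2$. It meets $\Z\times0$ trivially and is therefore cyclic. By Proposition~\ref{converse}, the group of each block of $A$ contains a pair $(p-s,s)$, and it also contains $(m,\ell)$. So $s=p\ell/(\ell+m)$ is the same for all blocks. Thus $(p-s,s)$ lies in the group of $A$, which is generated by $(m,\ell)$, and $\ell+m$ divides $p$.
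\end{proof}

\section{Application to orbit algebras}\label{sec:orbit}

The \emph{repetitive category} $\widehat A$ is the category of graded projective $B$-modules, and its Nakayama automorphism $\nu_{\widehat A}$ is the shift $(1)$. A group $G$ of $k$-linear automorphisms of $\widehat A$ is \emph{admissible} if it acts freely, with finitely many orbits, on the isomorphism classes of indecomposable objects. Let $X$ be the direct sum of representatives $X_1,\dots,X_c$ of these orbits. Up to Morita equivalence, the \emph{orbit algebra} is
\[
\widehat A/G=\bigoplus_{g\in G}\Hom_{\widehat A}(gX,X).
\]
For $G=\langle\nu_{\widehat A}\rangle$ this is $T(A)$. The algebra $\widehat A/\langle\nu_{\widehat A}^r\rangle$ is the $r$-fold trivial extension of $A$, which is self-injective.

We need the following result, proved by Dugas for split algebras \cite[Corollary 3.8]{Du}. We include a proof that covers all algebras over any field. Its last step is a cocycle form of the product argument in \cite[Lemma 3.6]{Du}.

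\begin{proposition}\label{cover}
Let a finite group $H$ act on a basic self-injective algebra $\Lambda$, permuting freely a complete set of primitive orthogonal idempotents. Then $\Lambda$ is periodic if and only if the skew group algebra $\Gamma=\Lambda*H$ is periodic.
\end{proposition}

\begin{proof}
We view bimodules as left modules over enveloping algebras. Inside $\Gamma^\e=\Lambda^\e*(H\times H)$, let $\Delta=\Lambda^\e*H$ be the subalgebra given by the diagonal subgroup. A $\Delta$-module is a $\Lambda$-bimodule with a compatible action of $H$; an example is $\Lambda$. Each algebra in the chain $\Lambda^\e\subset\Delta\subset\Gamma^\e$ is free on both sides over the smaller ones. So $F=\Gamma^\e\otimes_\Delta-$ is exact. The multiplication map $F\Lambda\to\Gamma$ is surjective, and hence bijective by counting dimensions.

(1) We first compare syzygies. The ideal $R=\rad\Lambda^\e$ generates nilpotent ideals $R\Delta=\Delta R$ and $R\Gamma^\e=\Gamma^\e R$. Let $e$ be the sum of one idempotent from each $H$-orbit. As $\Lambda$ is basic, the image $\epsilon$ of $e\otimes1$ in $\Lambda^\e/R$ is central. Its $H$-translates are orthogonal with sum $1$, so $\Delta/R\Delta=(\Lambda^\e/R)*H$ is Morita equivalent to the semisimple algebra $\epsilon(\Lambda^\e/R)$. Hence $\rad\Delta=R\Delta$.

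Let $Q_\bullet$ be the minimal projective resolution of $\Lambda$ over $\Delta$. Its differentials have image in $RQ_\bullet$, and so those of $FQ_\bullet$ have image in $R\cdot FQ_\bullet$. Thus $Q_\bullet$ is also a minimal projective resolution over $\Lambda^\e$, and $FQ_\bullet$ is a minimal projective resolution of $\Gamma$ over both $\Gamma^\e$ and $\Lambda^\e$. For all $n$ we obtain
\[
\Omega^n_\Delta(\Lambda)\simeq\Omega^n_{\Lambda^\e}(\Lambda),\qquad
F\Omega^n_\Delta(\Lambda)\simeq\Omega^n_{\Gamma^\e}(\Gamma),\qquad
\Omega^n_{\Gamma^\e}(\Gamma)\simeq\Omega^n_{\Lambda^\e}(\Gamma),
\]
where the middle isomorphism is over $\Gamma^\e$ and the other two are over $\Lambda^\e$.

(2) Suppose that $\Gamma$ has period $n$. Then $\Omega^n_{\Lambda^\e}(\Gamma)\simeq\Gamma$. Since $\Lambda^\e$ is self-injective, $\Omega^n_{\Lambda^\e}$ sends an indecomposable module to an indecomposable module or to zero. By the Krull--Schmidt theorem, it permutes the isomorphism classes of indecomposable summands of the $\Lambda^\e$-module $\Gamma$. Some power fixes them all, and hence fixes the summand $\Lambda$.

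(3) Suppose that $\Lambda$ has period $n$. By (1), $\Omega^n_\Delta(\Lambda)=\Lambda u$ is free on an element $u$ that commutes with $\Lambda$. For $h\in H$, the element $h(u)$ is another such generator. So $h(u)=z_hu$ for a central unit $z_h$ of $\Lambda$, and $z_{gh}=z_g\,g(z_h)$.

For a $\Delta$-module $Y$, let $Y^z$ be the same bimodule with $h$ acting by $y\mapsto z_hh(y)$. Then $Y\mapsto Y^z$ is an automorphism of the category of $\Delta$-modules, so it commutes with $\Omega_\Delta$. Since $\Omega^n_\Delta(\Lambda)\simeq\Lambda^z$, we get $\Omega^{nq}_\Delta(\Lambda)\simeq\Lambda^{z^q}$ for $q=|H|$.

Put $d=\prod_{h\in H}z_h$. Multiplying the identities $z_{gh}=z_g\,g(z_h)$ over all $h$ gives $d=z_g^q\,g(d)$. This says that multiplication by $d$ is an isomorphism of $\Delta$-modules $\Lambda\to\Lambda^{z^q}$. Therefore $\Omega^{nq}_{\Gamma^\e}(\Gamma)\simeq F\Lambda\simeq\Gamma$.
\end{proof}

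We can now finish the proof of the main theorem.

\begin{proof}[Proof of {\rm(i)}$\Leftrightarrow${\rm(iii)} in Theorem~\ref{main}]
Put $N=\langle\nu_{\widehat A}^r\rangle$. For $Y\in\widehat A$, the object $\nu_{\widehat A}Y$ represents $D\Hom_{\widehat A}(Y,-)$, so $g\nu_{\widehat A}Y\simeq\nu_{\widehat A}gY$ for all $g\in G$. The commutator of $g$ and $\nu_{\widehat A}^r$ thus fixes all isomorphism classes, and it is trivial because $G$ acts freely. Hence $N$ is central in $G$. The group $H=G/N$ acts freely on the finite set of $N$-orbits of indecomposables, and so is finite.

The objects $gX_i$ represent each indecomposable isomorphism class exactly once. Let $\Lambda$ be the algebra of $N$-invariant matrices of morphisms between these objects. This is the basic algebra of $\widehat A/N$, with one primitive idempotent for each $N$-orbit. The group $H$ acts on $\Lambda$ and permutes these idempotents freely. Let $e$ be the sum of the idempotents belonging to $X_1,\dots,X_c$. The conjugates $h(e)$ of $e$ sum to $1$, so $\Lambda*H$ is Morita equivalent to
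\[
e(\Lambda*H)e=\bigoplus_{h\in H}e\Lambda h(e)\,h\simeq\bigoplus_{g\in G}\Hom_{\widehat A}(gX,X)=\widehat A/G.
\]
By Proposition~\ref{cover}, $\widehat A/G$ is periodic if and only if $\widehat A/N$ is. The same argument with $\langle\nu_{\widehat A}\rangle$ in place of $G$ shows that $T(A)$ is periodic if and only if $\widehat A/N$ is.
\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[BBK]{BBK} S. Brenner, M. C. R. Butler, A. D. King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory 5 (2002), 331--367.

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem[Du]{Du} A. S. Dugas, \emph{Periodic resolutions and self-injective algebras of finite type}, J. Pure Appl. Algebra 214 (2010), 990--1000; arXiv:0808.1311.

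\bibitem[E]{E} H. Enomoto, \emph{A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

\bibitem[GG]{GG} R. Gordon, E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982), 111--137.

\bibitem[GSS]{GSS} E. L. Green, N. Snashall, \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003), 3387--3393.

\bibitem[Han]{Han} Y. Han, \emph{Hattori--Stallings trace and character}, arXiv:1302.7095.

\bibitem[H]{H} N. Hanihara, \emph{Auslander correspondence for triangulated categories}, arXiv:1805.07585.

\bibitem[Hap]{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[Hat]{Hat} A. Hattori, \emph{Rank element of a projective module}, Nagoya Math. J. 25 (1965), 113--120.

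\bibitem[L]{L} H. Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969), 313--324.

\bibitem[St]{St} J. Stallings, \emph{Centerless groups---an algebraic formulation of Gottlieb's theorem}, Topology 4 (1965), 129--134.

\end{thebibliography}

\end{document}
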